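\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\bf E\/}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{Optimal Separations between Quantum and Hybrid Query Complexities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum algorithm making $t$ queries to an $N$-bit input can be simulated with $O(N^{1-1/2t})$ classical queries, and this is known to be tight up to logarithmic factors. Does the cost drop if the classical algorithm owns a quantum computer that falls just short of depth $t$?

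We show that it does not. We study hybrid algorithms, which interleave adaptive classical queries with quantum computations that make $r$ rounds of parallel queries before being measured. For Tal's $k$-fold Rorrelation problem we prove a dichotomy:
\begin{enumerate}
\item If $k\le 2r+1$, then $2^{O(k)}$ queries suffice.
\item If $k\ge 2r+2$, then an algorithm making $P\le N^{1/(20k^2)}$ quantum queries must also make $\Omega(N^{1-1/k}/(P^{16}\log^2N))$ classical queries.
\end{enumerate}
For $P=\polylog(N)$, the second bound matches the cost of using no quantum queries at all, up to polylogarithmic factors. The closest earlier bound, due to Girish, Sinha, Tal and Wu, was $\Omega(N^{1/k})$, and it required all classical queries to come first. We also raise their lower bound for $2t$-fold Forrelation in $t-1$ rounds from $\tilde\Omega(N^{1/t^2})$ to $N^{\Omega(1/t)}$.

Along the way we show that bounds on the $k$-th Fourier level alone suffice for analyzing $k$-fold Rorrelation, which answers a question of Tal.
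\end{abstract}

\tableofcontents

\section{Introduction}

Query complexity is one of the few settings in which we can say precisely how much a quantum computer helps. Simon's problem~\cite{Sim97} and Forrelation~\cite{AA15} are solved with very few quantum queries, and need about $\sqrt N$ classical ones. Tal~\cite{Tal20} went beyond $\sqrt N$ with a separation of $O(1)$ vs.\ $N^{2/3-\eps}$, using the following problem.

\begin{definition}[\cite{Tal20}]
Let $U\in\R^{N\times N}$ be orthogonal. For an input $x$ consisting of $k$ {\bf blocks} $x^{(1)},\dots,x^{(k)}\in\{\pm1\}^N$, let
\[
\phi_U(x)=\frac1N\sum_{i_1,\dots,i_k}x^{(1)}_{i_1}\,U_{i_1,i_2}\,x^{(2)}_{i_2}\cdots U_{i_{k-1},i_k}\,x^{(k)}_{i_k}.
\]
The {\bf $k$-fold Rorrelation problem} is to distinguish YES instances, with $\phi_U(x)\ge2^{-k}$, from NO instances, with $|\phi_U(x)|\le2^{-k-1}$.
\end{definition}

When $U$ is the Hadamard matrix, $\phi_U$ is the $k$-fold Forrelation of Aaronson and Ambainis~\cite{AA15}. For every $U$, a quantum algorithm with $\lceil k/2\rceil$ queries accepts with probability $(1+\phi_U(x))/2$.

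The classical complexity of this problem is now understood. Bansal and Sinha~\cite{BS21} and Sherstov, Storozhenko and Wu~\cite{SSW23} independently improved Tal's lower bound to $\tilde\Omega(N^{1-1/k})$. Bravyi, Gosset, Grier and Schaeffer~\cite{BGGS21} showed that $O(N^{1-1/k})$ classical queries suffice, and that every $t$-query quantum algorithm can be simulated with $O(N^{1-1/2t})$ classical queries. Against classical algorithms, then, the exponent is final.

These results leave open whether a weaker quantum computer could deliver part of the speedup. A natural competitor is a {\em hybrid} algorithm. It makes classical queries whenever it likes, and it runs quantum computations of limited depth, one after another. We call it an {\bf $(r,P,M)$-algorithm} if each quantum computation makes at most $r$ rounds of parallel queries, and if in total it makes at most $P$ quantum and $M$ classical queries. The quantum state may be kept alive while classical queries are made. Section~\ref{sec:prelim} gives the full definition.

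Our main result extends the optimal separation to this model. Throughout, $k\ge2$ and $r\ge1$ are fixed, hidden constants may depend on them, and $P,M\ge1$.

\begin{theorem}[Main]\label{thm:main}
The following hold for the $k$-fold Rorrelation problem with success probability $2/3$.
\begin{enumerate}
\item If $k\le2r+1$, then for every $U$ the problem has an $(r,2^{O(k)},2^{O(k)})$-algorithm.
\item If $k\ge2r+2$, then with high probability over a uniformly random orthogonal $U$, every $(r,P,M)$-algorithm for the problem with $P\le N^{1/(20k^2)}$ satisfies
\[
M=\Omega\!\left(\frac{N^{1-1/k}}{P^{16}\log^2N}\right).
\]
\end{enumerate}
\end{theorem}

Take $k=2t$ and $r=t-1$. A constant number of computations with $t$ quantum queries each solve the problem. With computations of depth $t-1$ and $\polylog(N)$ quantum queries, the classical cost is $\tilde\Theta(N^{1-1/2t})$, the same as with no quantum computer. So losing a single round forfeits the largest speedup that $t$ queries can give. The threshold on the depth is exact by the first item, and the exponent $1-1/k$ is optimal by~\cite{BGGS21}.

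Taking $k$ large, we get for every $r$ and $\eps>0$ a partial Boolean function of quantum query complexity $O(1)$ that needs $N^{1-\eps}$ classical queries, even with the help of $N^{\Omega(1)}$ quantum queries of depth $r$. Some restriction on $P$ is necessary: for $k=2r+2$ and $M\ge\sqrt N$, there is an $(r,O(N/M),O(M))$-algorithm (Claim~\ref{claim:tradeoff}).

The closest earlier result is due to Girish, Sinha, Tal and Wu~\cite{GSTW24}. They consider $2t$-fold Forrelation, and algorithms that first make classical queries and then run one quantum computation with $t-1$ rounds. They show that such an algorithm needs $\Omega(N^{1/2t})$ classical queries or $\tilde\Omega(N^{1/t^2})$ quantum queries. For $P=N^{o(1)}$, Theorem~\ref{thm:main} raises the classical exponent from $1/2t$ to the optimal $1-1/2t$, in a more general model, at the price of using a random matrix.

\paragraph{Application: Rounds of Adaptivity for Forrelation.}
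For the Hadamard matrix our proof gives the following.

\begin{theorem}\label{thm:explicit}
Let $k\ge2r+2$. Every $(r,P,M)$-algorithm for $k$-fold Forrelation satisfies $P^{8k}M=\Omega(\sqrt N/\log^5N)$. In particular, it makes $\tilde\Omega(N^{1/(16k+2)})$ queries in total.
\end{theorem}

For $k=2t$ and $r=t-1$, the exponent is of order $1/t$, compared with order $1/t^2$ in~\cite{GSTW24}. Their exponent remains the better one for small $t$.

\subsection{Our Techniques}

We construct a distribution $\cD$ that produces YES instances with constant probability, and show that shallow hybrid algorithms cannot tell it from the uniform distribution $\cU$. There are three steps.

\paragraph{Step 1: Only Level $k$ Matters.}
Our distribution is Tal's product of Gaussians, with smooth rounding. As in~\cite{BS21}, we analyze it by Gaussian interpolation and integration by parts. The reduction in~\cite{BS21} involves all Fourier levels from $k$ to $k(k-1)$. We interpolate only the {\em first} of the $k-1$ covariances, and then integrate by parts along the chain of blocks. Each block is differentiated exactly once, so only level $k$ appears.

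\paragraph{Step 2: Separating the Blocks.}
A hybrid algorithm may touch the same bit many times, both classically and in superposition. We remove this difficulty by letting different queries see slightly different inputs. The acceptance probability is a low-degree polynomial in the rate of disagreement, so we can extrapolate back to rate zero. At a cost of $P^{O(k)}$, we are left with {\em separated} algorithms. In such an algorithm each block is visible either to a single quantum query or to the classical queries alone.

\paragraph{Step 3: Three Blocks Suffice.}
If all blocks are classical, a separated algorithm is a decision tree, and Tal's Fourier bound applies. Otherwise, since $k\ge2r+2$, one of three things happens:
\begin{enumerate}
\item Three blocks are queried in the same round.
\item Two blocks are classical.
\item Some block is queried in a computation that leaves two other blocks to later or classical queries.
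\end{enumerate}
In each case we fix all but three of the blocks. We show that the remaining three already limit the contribution to about $\sqrt{M/N}$.

\subsection{Digest: Why the Threshold Is $2r+1$}

A computation of depth $r$ can walk $r$ steps inward from each end of the chain $x^{(1)},\dots,x^{(k)}$. If one block remains in the middle, the algorithm measures the index and reads that bit classically. If two blocks remain, one measured index no longer suffices, and the signal shrinks by a factor of $\sqrt{M/N}$. A few quantum queries cannot make up this loss, so the best remaining strategy is the purely classical one.

The randomness of $U$ is used in one place. When the two classical blocks are adjacent, the algorithm sees an $M\times M$ submatrix of $U$ of its own choosing, and we need that submatrix to have small norm.

\subsection{Related Work}

Oracle separations between hybrid models of different depths were proved in~\cite{CCL20,CM20,HL22,ACC23}. Our model is a query version of the class $\mathsf{BPP}^{\mathsf{QNC}^{\mathsf{BPP}}}$ studied in~\cite{ACC23}. To our knowledge, none of these works obtains a classical cost close to the input length. Algorithms built from short quantum subroutines are studied in~\cite{SZ19,HLS24,AGK26}. Ye~\cite{Ye26} recently strengthened the $O(1)$ vs.\ $N^{1-\eps}$ separation on the other side, by making the quantum algorithm exact.

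Besides the tools from~\cite{Tal20,BS21} mentioned above, we use two familiar ideas. Our treatment of a single round follows the non-adaptive case of~\cite{GSTW24}. The view of a decision tree as a martingale goes back at least to~\cite{OS07}.

\section{Preliminaries}\label{sec:prelim}

Let $n=kN$, with $N$ sufficiently large. The $i$-th variable of block $a$ has index $(a,i)$. We identify a tuple $I=(i_1,\dots,i_k)\in[N]^k$ with the set of variables $\{(a,i_a):a\in[k]\}$, and put $U_I=U_{i_1,i_2}\cdots U_{i_{k-1},i_k}$. Orthogonality gives $\sum_IU_I^2=N$ and $|\phi_U|\le1$. We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix.

\subsection*{Hybrid Algorithms}

A quantum query applies $\ket i\mapsto x_i\ket i$ to an index register, where a dummy index $0$ has $x_0=1$. A {\bf round} queries any number of index registers at once.

A hybrid algorithm is a sequence of {\bf runs}. A run starts with a fresh quantum register and ends by measuring it completely. In between, it may apply unitaries, perform partial measurements, make classical queries, and make at most $r$ rounds of quantum queries. The {\bf transcript} lists all measurement outcomes, classical queries and answers so far. It determines the next operation and, at the end, the output. The bounds $P$ and $M$ hold on every branch.

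We put $(r,P,M)$-algorithms in a normal form. A run without quantum queries is absorbed into a neighboring run. Padding with dummy queries, we get exactly $P$ runs, each with $r$ rounds of $P$ queries. We call these $L=rP^2$ quantum queries {\bf slots}. We may also assume that the classical queries are distinct and number at most $M$ on every branch, including branches that no input can produce.

It now makes sense to answer the classical queries by a string $w^0\in\{\pm1\}^n$ and slot $p$ by its own string $w^p$. A complete transcript $H$ then has probability
\begin{equation}\label{eq:amp}
\one[w^0\text{ agrees with }H]\cdot|\alpha_H(w^1,\dots,w^L)|^2 .
\end{equation}
The amplitude $\alpha_H$ is affine in each $w^p$. It is a product of one factor per run, and each factor depends only on the slots of that run.

\subsection*{Fourier Representation}

We identify $f:\{\pm1\}^n\to\R$ with its multilinear extension $\sum_J\hat f(J)x_J$, where $x_J=\prod_{j\in J}x_j$. For $\theta\in[-1,1]^n$, the value $f(\theta)$ is the expectation of $f$ on independent bits with means $\theta$. We write $\partial_Jf$ for the mixed partial derivative, and $L_{1,k}(f)=\sum_{|J|=k}|\hat f(J)|$.

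\begin{theorem}[\cite{Tal20}]\label{thm:tal}
If $f$ is the acceptance probability of a randomized decision tree of depth $M$ on $n$ variables, then $L_{1,k}(f)\le\sqrt{O(M)^k\cdot O(\log n)^{k-1}}$.
\end{theorem}

\subsection*{Good and Flat Matrices}

Following~\cite{Tal20}, an orthogonal matrix $U$ is {\bf good} if all its submatrices satisfy
\[
\|U_{Q,Q'}\|\le\sqrt{100(|Q|+|Q'|)\ln N/N}.
\]
It is proved there that a uniformly random orthogonal matrix is good with high probability. We call an orthogonal matrix {\bf flat} if its entries are at most $\sqrt{200\ln N/N}$ in absolute value. Good matrices are flat, and so is the Hadamard matrix. Let
\[
\tau=\max\{\|U_{Q,Q'}\|:|Q|,|Q'|\le M\}.
\]
Then $\tau\le\sqrt{200M\ln N/N}$ for good matrices, and $\tau\le M/\sqrt N$ for the Hadamard matrix.

\section{Hybrid Algorithms for the $k$-fold Rorrelation Problem}

The first item of Theorem~\ref{thm:main} follows from a small change to the algorithm of~\cite{AA15}.

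\begin{claim}\label{claim:upper}
If $k\le2r+1$, then one run with $r$ quantum queries and one classical query can output a sign whose expectation is $\phi_U(x)$.
\end{claim}
\begin{proof}
Let $m=\lceil k/2\rceil$, $e=\one/\sqrt N$ and $\Delta_a=\diag(x^{(a)})$. Define the unit vectors
\[
v=U^\T\Delta_{m-1}\cdots U^\T\Delta_1e,\qquad v'=U\Delta_{m+1}\cdots U\Delta_ke .
\]
Then $\phi_U(x)=\sum_jv_jx^{(m)}_jv'_j$. Each vector involves at most $r$ blocks, so $r$ queries prepare $(\ket0\ket v+\ket1\ket{v'})/\sqrt2$. Measure the first qubit in the Hadamard basis and the index in the standard basis. The outcome $(\pm,j)$ has probability $(v_j\pm v'_j)^2/4$. Query $x^{(m)}_j$ and output $\pm x^{(m)}_j$.
\end{proof}

Averaging $O(4^k)$ such runs solves the problem. The same idea gives a trade-off just past the threshold.

\begin{claim}\label{claim:tradeoff}
If $k=2r+2$ and $\sqrt N\le M\le N$, then the problem has an $(r,O(N/M),O(M))$-algorithm.
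\end{claim}
\begin{proof}
Let $b=U\Delta_2\cdots U\Delta_ke$, a unit vector. Query $x^{(1)}$ on a random set $Q$ of size $M$. The quantity $\tilde\phi=\frac{\sqrt N}{M}\sum_{i\in Q}x^{(1)}_ib_i$ has mean $\phi_U(x)$ and variance at most $1/M$. Run the procedure above with $m=r+2$, replacing $\Delta_1e$ by the known unit vector $M^{-1/2}\sum_{i\in Q}x^{(1)}_i\ket i$. This takes $r$ quantum queries, and the output has mean $\sqrt{M/N}\cdot\tilde\phi$. Hence $O(N/M)$ runs estimate $\tilde\phi$ to any constant accuracy.
\end{proof}

\section{The Rorrelation of Vectors Sampled from $\cD$ and $\cU$}\label{sec:dist}

Let $\varphi(s)=0.95\,\mathrm{erf}(3s/\sqrt2)$. This function is odd and smooth, with bounded derivatives, $|\varphi|\le0.95$ and $|\varphi'|\le3$. For a standard Gaussian $G$,
\begin{equation}\label{eq:hermite}
\E[G\varphi(G)]^2=\E[\varphi'(G)]^2=\frac{2.85^2}{5\pi}>\frac12 .
\end{equation}

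Let $X^{(1)},\dots,X^{(k-1)}$ be independent standard Gaussian vectors in $\R^N$, and let $Y^{(a)}=U^\T X^{(a)}$. Define $\theta\in[-0.95,0.95]^n$ by
\[
\theta^{(1)}_i=\varphi(X^{(1)}_i),\qquad
\theta^{(a)}_i=\varphi(Y^{(a-1)}_i)\,\varphi(X^{(a)}_i)\quad(1<a<k),\qquad
\theta^{(k)}_i=\varphi(Y^{(k-1)}_i).
\]
To sample from $\cD$, draw $\theta$ and then draw independent bits with means $\theta$.

\begin{claim}\label{claim:dist}
A sample from $\cD$ is a YES instance with probability at least $2^{-k}$. A sample from $\cU$ is a NO instance with probability at least $1-4^{k+1}/N$.
\end{claim}
\begin{proof}
Let $G,G'$ be standard Gaussians with correlation $\rho$. Since $\varphi$ is odd, its Hermite expansion gives $\E[\varphi(G)\varphi(G')]=\sum_{m\text{ odd}}\hat\varphi_m^2\rho^m$. By~\eqref{eq:hermite}, $\rho\cdot\E[\varphi(G)\varphi(G')]\ge\rho^2/2$. The correlation of $X^{(a)}_i$ and $Y^{(a)}_j$ is $U_{i,j}$, so
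\[
\E_{\cD}[\phi_U]=\frac1N\sum_I\prod_{a=1}^{k-1}U_{i_a,i_{a+1}}\E\big[\varphi(X^{(a)}_{i_a})\varphi(Y^{(a)}_{i_{a+1}})\big]\ge\frac{2^{-(k-1)}}N\sum_IU_I^2=2^{-(k-1)}.
\]
As $\phi_U\le1$, the first statement follows. The second follows from $\E_\cU[\phi_U^2]=1/N$ and Chebyshev's inequality.
\end{proof}

\section{$\cD$ is Pseudorandom for Shallow Hybrid Algorithms}

\subsection{Three Lemmas}

A {\bf weighted chain} is a tensor of the form $T_I=U_I\cdot d_1(i_1)\cdots d_k(i_k)$, where $d_1,\dots,d_k\in[-1,1]^N$.

\begin{lemma}[Only Level $k$ Matters]\label{lem:level}
For every $f:\{\pm1\}^n\to\R$,
\[
\big|\E_\cD[f]-\E_\cU[f]\big|\le6^k\max_{T,\theta}\Big|\sum_IT_I\,\partial_If(\theta)\Big|,
\]
where $T$ ranges over weighted chains and $\theta$ over $[-0.95,0.95]^n$.
\end{lemma}

As in~\cite{CHHL18}, $\partial_If(\theta)$ is $20^k$ times the expected Fourier coefficient at $I$ of a random restriction of $f$. The restriction leaves each variable free with probability $1/20$, and otherwise fixes it to a bit with mean $\theta_j/0.95$. Thus level-$k$ bounds on $f$ and its restrictions suffice to bound the advantage of $f$. This answers the question raised in~\cite{Tal20} of whether level $k$ alone is enough.

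\begin{definition}\label{def:sep}
A {\bf separated algorithm} on an input $y\in\{\pm1\}^n$ consists of an $(r,P,M)$-algorithm in normal form, a map $\pi:[k]\to\{0,\dots,L\}$, and strings $w^0,\dots,w^L$ that answer its queries as in~\eqref{eq:amp}. Each coordinate $w^p_{(a,i)}$ is either a constant or equal to $y^{(a)}_i$, and the latter is allowed only if $p=\pi(a)$. In that case the variable $(a,i)$ is {\bf live}. Block $a$ is {\bf classical} if $\pi(a)=0$. Otherwise it {\bf belongs} to slot $\pi(a)$, and to the round and the run of that slot.
\end{definition}

\begin{lemma}[Separating the Blocks]\label{lem:sep}
Let $f$ be the acceptance probability of an $(r,P,M)$-algorithm. For every tensor $T$ and every $\theta\in[-0.95,0.95]^n$,
\[
\Big|\sum_IT_I\,\partial_If(\theta)\Big|\le2\,(1280L^4)^k\sup_g\Big|\sum_IT_I\,\hat g(I)\Big|,
\]
where $g$ ranges over the acceptance probabilities of separated algorithms.
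\end{lemma}

\begin{lemma}[Level-$k$ Bound for Separated Algorithms]\label{lem:core}
Let $U$ be flat, $k\ge2r+2$ and $M\le N$. For every weighted chain $T$ and every separated algorithm with acceptance probability $g$, we have $|\sum_IT_I\,\hat g(I)|=O(\beta)$, where
\[
\beta=\sqrt{\frac{M^k}{N^{k-1}}}\,\log^{k-1}N+\sqrt{\frac MN}\,\log^5N+\tau\log^2N .
\]
\end{lemma}

The three lemmas are proved in Sections~\ref{sec:level}, \ref{sec:sep} and~\ref{sec:core}. Since $L=rP^2$, together they give the following theorem, which is trivial when $M>N$.

\begin{theorem}\label{thm:prg}
Let $U$ be flat and $k\ge2r+2$. If $f$ is the acceptance probability of an $(r,P,M)$-algorithm, then $|\E_\cD[f]-\E_\cU[f]|=O(P^{8k}\beta)$.
\end{theorem}

\subsection{Shallow Hybrid Algorithms Cannot Solve the Rorrelation Problem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item 2, and of Theorem~\ref{thm:explicit}]
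Repeat the algorithm $O(k)$ times to reduce its error to $2^{-k-2}$. This leaves $r$ unchanged and multiplies $P$ and $M$ by a constant. By Claim~\ref{claim:dist}, the new acceptance probability $f$ satisfies
\[
\E_\cD[f]-\E_\cU[f]\ge\tfrac34\cdot2^{-k}-2^{-k-2}-4^{k+1}/N\ge2^{-k-2}.
\]
Theorem~\ref{thm:prg} now gives $P^{8k}\beta=\Omega(1)$.

Suppose that $U$ is good. Then the third term of $\beta$ is dominated by the second, so
\[
M=\Omega\!\left(\frac{N^{1-1/k}}{P^{16}\log^2N}\right)\qquad\text{or}\qquad M=\Omega\!\left(\frac{N}{P^{16k}\log^{10}N}\right).
\]
If $P\le N^{1/(20k^2)}$, then $P^{16k}\le N^{0.8/k}$, and the second bound implies the first. This proves Theorem~\ref{thm:main}.

For the Hadamard matrix, the last two terms of $\beta$ are $O(M\log^5N/\sqrt N)$. So either $P^{8k}M=\Omega(\sqrt N/\log^5N)$, or the first bound displayed above holds, and that bound implies the same conclusion. This proves Theorem~\ref{thm:explicit}.
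\end{proof}

The proof is unchanged if the thresholds $2^{-k}$ and $2^{-k-1}$ are replaced by $\delta$ and $\delta/2$ for any constant $0<\delta\le2^{-k}$. It also applies to any constant gap between the acceptance probabilities of YES and NO instances, since repetition amplifies such a gap.

\section{Reducing to the $k$-th Level}\label{sec:level}

We use two standard Gaussian identities, both for smooth functions $A$ that are bounded and have bounded derivatives. The first is the interpolation formula. If $X,Y$ are jointly Gaussian standard vectors with $\E[X_iY_j]=\rho U_{i,j}$, then for $0<\rho<1$,
\begin{equation}\label{eq:interp}
\frac{d}{d\rho}\E[A(X,Y)]=\sum_{i,j}U_{i,j}\E\big[\partial_{X_i}\partial_{Y_j}A(X,Y)\big].
\end{equation}
For the second, let $\chi(s)=e^{s^2/2}\int_s^\infty\varphi(u)e^{-u^2/2}\,du$. Since $\varphi$ is odd, $\chi$ is even, and so $|\chi|\le0.95\sqrt{\pi/2}<2$. The derivative of $\chi(s)e^{-s^2/2}$ is $-\varphi(s)e^{-s^2/2}$. Integrating by parts, for a standard Gaussian $G$,
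\begin{equation}\label{eq:parts}
\E[\varphi(G)A(G)]=\E[\chi(G)A'(G)].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:level}]
Change the definition of $\theta$ so that $X^{(1)}$ and $Y^{(1)}$ have cross-covariance $\rho U$, leaving the other pairs as they are. Let $E(\rho)=\E[f(\theta)]$. This is continuous on $[0,1]$, and $E(1)=\E_\cD[f]$.

We claim that $E(0)=\E_\cU[f]$. Let $J$ be a non-empty set of variables with parts $J_1,\dots,J_k$. Then
\[
\E[\theta_J]=\prod_{a=1}^{k-1}\E\Big[\prod_{i\in J_a}\varphi(X^{(a)}_i)\prod_{j\in J_{a+1}}\varphi(Y^{(a)}_j)\Big].
\]
Suppose $\rho=0$. If $J_1$ or $J_2$ is non-empty, the first factor is the mean of a product of independent centered variables, so it vanishes. Otherwise, let $J_{a+1}$ be the first non-empty part. Then the $a$-th factor involves only the independent coordinates of $Y^{(a)}$, so it vanishes. The claim follows.

It remains to bound $E'(\rho)$. We adopt the convention $\varphi(X^{(k)}_i)=\chi(X^{(k)}_i)=1$. By~\eqref{eq:interp},
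\[
E'(\rho)=\sum_{i_1,i_2}U_{i_1,i_2}\E\Big[\varphi'(X^{(1)}_{i_1})\,\varphi'(Y^{(1)}_{i_2})\,\varphi(X^{(2)}_{i_2})\;\partial_{(1,i_1)}\partial_{(2,i_2)}f(\theta)\Big].
\]
Let $2\le a<k$ and $B=\partial_{(1,i_1)}\cdots\partial_{(a,i_a)}f$. By multilinearity, $B$ does not depend on the variable $(a,i_a)$. So $B(\theta)$ depends on $X^{(a)}_{i_a}$ only through $Y^{(a)}=U^\T X^{(a)}$. Apply~\eqref{eq:parts} to $X^{(a)}_{i_a}$. For every bounded function $C$ of the first $a-1$ pairs, we get
\begin{multline*}
\E\big[C\,\varphi(X^{(a)}_{i_a})\,B(\theta)\big]\\
=\sum_{i_{a+1}}U_{i_a,i_{a+1}}\E\Big[C\,\chi(X^{(a)}_{i_a})\,\varphi'(Y^{(a)}_{i_{a+1}})\,\varphi(X^{(a+1)}_{i_{a+1}})\;\partial_{(a+1,i_{a+1})}B(\theta)\Big].
\end{multline*}
Using this for $a=2,\dots,k-1$ in turn gives
\[
E'(\rho)=\E\Big[\sum_IU_I\;\varphi'(X^{(1)}_{i_1})\prod_{a=2}^k\Big(\varphi'(Y^{(a-1)}_{i_a})\,\chi(X^{(a)}_{i_a})\Big)\;\partial_If(\theta)\Big].
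\]
For each value of the Gaussians, the weight attached to $i_a$ is at most $6$ in absolute value. The coefficients therefore form $6^k$ times a weighted chain. Integrating over $\rho$ completes the proof.
\end{proof}

\section{Separating the Blocks}\label{sec:sep}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
Let $F(w^0,\dots,w^L)$ be the acceptance probability in the setting of~\eqref{eq:amp}, so that $f(x)=F(x,\dots,x)$. Its total degree in $w^1,\dots,w^L$ is at most $2L$.

\paragraph{A perturbed input.}
Give each variable $j$ an independent {\em state} $s_j\in\{0,\dots,L+1\}$. Set $w^p_j=1$ if $p<s_j$, and $w^p_j=-1$ otherwise. In the two extreme states all the strings agree at $j$. The states $p$ and $p+1$ differ only in the value of $w^p_j$.

Let $\eps_1=1/(80L)$. For $0\le\eps\le\eps_1$, draw $s_j$ from the distribution
\[
\nu_j(0)=\frac{1-\theta_j}2,\qquad\nu_j(1)=\dots=\nu_j(L)=\eps,\qquad\nu_j(L+1)=\frac{1+\theta_j}2-L\eps .
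\]
Since $|\theta_j|\le0.95$, every state has probability at least $\eps$. Let $\Phi(\theta,\eps)=\E[F]$. Then $\Phi$ is multilinear in $\theta$, and $\Phi(\theta,0)=f(\theta)$.

\paragraph{Extrapolation.}
The expectation of a monomial of $F$ is a product of one factor for each variable $j$, and each factor is affine in $\eps$. A factor involving only $w^0_j$ does not depend on $\eps$, because $w^0_j$ has mean $\theta_j$. So $\Phi$ has degree at most $2L$ in $\eps$, and so does
\[
R(\eps)=\sum_IT_I\,\partial_I\Phi(\theta,\eps).
\]
Let $K=\max_{[0,\eps_1]}|R|$. Markov's inequality for polynomials gives $|R'|\le8L^2K/\eps_1$ on $[0,\eps_1]$. Hence $R$ varies by at most $K/2$ on $[0,\eps_0]$, where $\eps_0=\eps_1/(16L^2)=1/(1280L^3)$. It follows that some $\eps\in[\eps_0,\eps_1]$ has
\[
|R(\eps)|\ge K/2\ge|R(0)|/2 .
\]
We fix this $\eps$.

\paragraph{Telescoping.}
Let $\delta_s$ be the point mass at state $s$. Then
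\[
\frac{\partial\nu_j}{\partial\theta_j}=\frac{\delta_{L+1}-\delta_0}2=\sum_{p=0}^L\frac{\delta_{p+1}-\delta_p}2 .
\]
So $\partial_I\Phi=\sum_\pi\Phi_{\pi,I}$, where $\pi$ ranges over the maps $[k]\to\{0,\dots,L\}$. Here $\Phi_{\pi,I}$ is the integral of $F$ after replacing $\nu_{(a,i_a)}$ by $(\delta_{\pi(a)+1}-\delta_{\pi(a)})/2$ for each $a$.

Fix $\pi$ and a uniformly random $y\in\{\pm1\}^n$. We can sample $s_j\sim\nu_j$, for a variable $j$ of block $a$, as follows. With probability $2\eps$, declare $j$ live, and let $s_j=\pi(a)+1$ if $y_j=1$ and $s_j=\pi(a)$ if $y_j=-1$. Otherwise, draw $s_j$ from the remaining mass of $\nu_j$, independently of $y$.

Once the live set and the other states are fixed, $F$ is the acceptance probability $g(y)$ of a separated algorithm. The coefficient $\hat g(I)$ vanishes unless all variables of $I$ are live, and $\E[\hat g(I)]=(2\eps)^k\Phi_{\pi,I}$. The distribution of $g$ does not depend on $I$. Therefore
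\[
|R(0)|\le2|R(\eps)|\le2\,(L+1)^k(2\eps_0)^{-k}\sup_g\Big|\sum_IT_I\,\hat g(I)\Big| .
\]
Since $(L+1)/(2\eps_0)\le1280L^4$, the lemma follows.
\end{proof}

\section{Fourier Coefficients of Separated Algorithms}\label{sec:core}

In this section we prove Lemma~\ref{lem:core}. The input $y$ is uniformly random. We write $T(y)=\sum_IT_Iy_I$, so that the quantity to be bounded is $\E[g(y)T(y)]$. A classical query to a variable that is not live, or is not in a classical block, has a constant answer, and we ignore such queries. For a classical block $u$, the vector $\tilde u$ agrees with $u$ on the coordinates read so far and is zero elsewhere.

\subsection{Two Tools}

\begin{lemma}\label{lem:tree}
Suppose a randomized decision tree reads at most $M$ bits of uniformly random $u,v\in\{\pm1\}^N$. Let $B,B_1,\dots,B_N$ be fixed $N\times N$ matrices with entries at most $1$ in absolute value. Then
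\[
\E\big[\|B\tilde u\|_\infty^2\big]=O(M\log N),\qquad\E\big[\max_i(\tilde u^\T B_i\tilde v)^2\big]=O(M^2\log^2N).
\]
\end{lemma}
\begin{proof}
Let $q=\log_2N$, and let $\|\cdot\|_q$ be the $L^q$ norm of a random variable. The two-point hypercontractive inequality~\cite{OD14} and Minkowski's inequality give
\[
\|Z+\zeta A\|_q^2\le\|Z\|_q^2+q\|A\|_q^2
\]
whenever $\zeta$ is a uniform sign independent of $(Z,A)$. Also, the maximum absolute value of $N$ random variables has $L^q$ norm at most twice the largest of their norms.

Each bit read is a fresh uniform sign. Hence, at every time, each coordinate of $B\tilde u$ has $L^q$ norm at most $\sqrt{qM}$. This gives the first bound. When a bit is read, $\tilde u^\T B_i\tilde v$ changes by that bit times a quantity of absolute value at most $\|B_i\tilde v\|_\infty+\|B_i^\T\tilde u\|_\infty$. That quantity has $L^q$ norm at most $4\sqrt{qM}$. So $\|\tilde u^\T B_i\tilde v\|_q\le4qM$, which gives the second bound.
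\end{proof}

\begin{lemma}\label{lem:round}
Suppose that all blocks except those in a set $\mathcal B$ are fixed, and that the blocks of $\mathcal B$ belong to a single round. Then $g$ is an average of functions $\langle\psi(y),\Pi\psi(y)\rangle$, where $0\preceq\Pi\preceq\mathrm{Id}$ and $\psi(y)=\sum_Jy_J\psi_J$. Each $J$ contains at most one variable from each block, the vectors $\psi_J$ are pairwise orthogonal, and $\sum_J\|\psi_J\|^2=1$.

In particular, if $\mathcal B$ is a single block, then $|\sum_jb_j\hat g(\{j\})|\le2\|b\|_\infty$ for every $b\in\R^N$.
\end{lemma}
\begin{proof}
Condition on the transcript before the round, which is independent of the blocks in $\mathcal B$. Let $\psi(y)$ be the state after the round. The rest of the algorithm does not see these blocks, and it defines $\Pi$. The round multiplies a basis state by a fixed sign times $y_J$, where $J$ is the set of live variables that its slots address. Each block is visible to one slot, so $J$ has at most one variable from each block. Grouping the basis states by $J$ gives the decomposition.

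For a single block, the level-one sum for each such function is $2\,\mathrm{Re}\langle\psi_\emptyset,\Pi\sum_jb_j\psi_{\{j\}}\rangle$. By orthogonality it is at most $2\|b\|_\infty$ in absolute value.
\end{proof}

\subsection{Fixing All but Three Blocks}

Let $\lambda=\sqrt{200\ln N}$, $\Lambda=\lambda\sqrt{12\ln N}=O(\log N)$ and $\sigma=\Lambda/\sqrt N$.

\begin{lemma}\label{lem:three}
Let $a<b<c$ be three blocks. With probability at least $1-8N^{-4}$ over the other blocks, $T=\Lambda^2S$, where
\[
S=\sum_{i,j,l}y^{(a)}_i\,V_{i,j}\,y^{(b)}_j\,W_{j,l}\,y^{(c)}_l
\]
and $V,W$ have norm at most $1$ and entries at most $\sigma$ in absolute value. If $b=a+1$, then all submatrices of $V$ with at most $M$ rows and $M$ columns have norm at most $\tau$. The same holds for $W$ if $c=b+1$.
\end{lemma}
\begin{proof}
Let $\Delta_m$ be the diagonal matrix with entries $d_m(i)y^{(m)}_i$. Then
\[
T=\one^\T\Delta_1U\Delta_2\cdots U\Delta_k\one=\alpha^\T\Delta_aV_0\Delta_bW_0\Delta_c\gamma ,
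\]
where $\alpha,V_0,W_0,\gamma$ collect the factors before, between and after the three blocks. The matrices $V_0$ and $W_0$ have norm at most $1$.

If $b=a+1$, then $V_0=U$. Otherwise $V_0=U\Delta_{a+1}B$, where $\|B\|\le1$ and $B$ is independent of block $a+1$. Given $B$, each entry of $V_0$ is a linear form in $y^{(a+1)}$. By flatness, its coefficient vector has norm at most $\lambda/\sqrt N$. By Hoeffding's inequality, the entry exceeds $\sigma$ in absolute value with probability at most $2N^{-6}$. The same holds for $W_0$.

Likewise, either $\alpha=\one$, or each entry of $\alpha$ is a linear form in $y^{(a-1)}$ whose coefficient vector has norm at most $\lambda$. So each entry exceeds $\Lambda$ in absolute value with probability at most $2N^{-6}$, and the same holds for $\gamma$. Take a union bound over at most $4N^2$ entries, and set
\[
V=\Lambda^{-1}\diag(\alpha)\,\diag(d_a)\,V_0\,\diag(d_b),\qquad W=\Lambda^{-1}W_0\,\diag(d_c)\,\diag(\gamma).\qedhere
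\]
\end{proof}

We call $a$ and $c$ the {\em outer} blocks. The bounds on $V$ and $W$ immediately give two properties of $S$:
\begin{itemize}
\item[(S1)] The coefficients of $S$ are at most $\sigma^2$ in absolute value. Fixing the indices of any two blocks leaves a vector of norm at most $\sigma$.
\item[(S2)] Fixing the index of an outer block leaves a matrix of norm at most $\sigma$.
\end{itemize}

In the next three subsections the other blocks are fixed, and $S$ is as in Lemma~\ref{lem:three}. We name the three blocks $z,u,v$, index them by $i,j,l$, and write $S(z,u,v)$ whatever their order along the chain. Reversing the chain swaps and transposes $V$ and $W$, so we may reverse it freely. In each case we show that $|\E[gS]|=O(\eta)$, where
\[
\eta=\sqrt{M/N}\,\log^3N+\tau .
\]

\subsection{Three Blocks in One Round}

\begin{lemma}\label{lem:case1}
If $z,u,v$ belong to the same round, then $|\E[gS]|\le8\sigma=O(\eta)$.
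\end{lemma}
\begin{proof}
By Lemma~\ref{lem:round} we may assume $g=\langle\psi,\Pi\psi\rangle$. The Fourier coefficient of $z_iu_jv_l$ is the sum of $\langle\psi_J,\Pi\psi_{J'}\rangle$ over the eight ways to split these three variables into $J$ and $J'$. We bound the total contribution of each way by $\sigma$. By symmetry, assume $|J|\le1$.

If $J$ is empty, the contribution is at most $\|\sum_{J'}S_{J'}\psi_{J'}\|\le\sigma$, by orthogonality and (S1). If $J$ is a single variable $m$ from a given block, the contribution is at most
\[
\sum_m\|\psi_{\{m\}}\|\cdot\Big\|\sum_{J'}S_{m,J'}\psi_{J'}\Big\|\le\Big(\sum_{J'}\|\psi_{J'}\|^2\sum_mS_{m,J'}^2\Big)^{1/2}\le\sigma ,
\]
by Cauchy--Schwarz, orthogonality and (S1).
\end{proof}

\subsection{Two Classical Blocks}

This is the main case. The classical queries may come before and after the quantum query, and their locations may depend on partial measurements of its result.

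\begin{lemma}\label{lem:case2}
Suppose that $z$ belongs to a slot and that $u,v$ are classical. Suppose also that either $z$ lies between $u$ and $v$, or $u$ and $v$ are adjacent in the chain. Then $|\E[gS]|=O(\eta)$.
\end{lemma}
\begin{proof}
View the algorithm as a tree whose leaves are the complete transcripts $H$. Let $\mathcal F$ be the set of nodes reached right after the round containing $z$. At a node $h$ in or below $\mathcal F$, the unnormalized quantum state has the form
\[
\psi_{h,0}+\sum_{i=1}^Nz_i\psi_{h,i}.
\]
At a leaf these vectors are scalars. Let $\omega_h=2^{-m}$, where $m$ is the number of bits of $u$ and $v$ read on the way to $h$. For uniformly random $z,u,v$, the probability of reaching $h$ is
\begin{equation}\label{eq:prob}
\Pr[h]=\omega_h\sum_{i=0}^N\|\psi_{h,i}\|^2 .
\end{equation}
For $\xi\in\R^N$, define the seminorm
\[
\|\xi\|_h^2=\omega_h\Big\|\sum_{i=1}^N\xi(i)\,\psi_{h,i}\Big\|^2 .
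\]
Let $\xi_h=S(\cdot,\tilde u_h,\tilde v_h)\in\R^N$. Averaging~\eqref{eq:amp} against $S$ gives
\[
\E[gS]=\sum_{H\text{ accepting}}2\,\omega_H\,\mathrm{Re}\Big(\overline{\psi_{H,0}}\sum_{i=1}^N\xi_H(i)\,\psi_{H,i}\Big).
\]
By Cauchy--Schwarz and~\eqref{eq:prob},
\begin{equation}\label{eq:cs}
|\E[gS]|^2\le4\sum_H\|\xi_H\|_H^2 .
\end{equation}

\paragraph{Following the seminorm down the tree.}
Below $\mathcal F$, the slots see only constants. So at a unitary, a measurement or a later round, $\|\xi\|_h^2$ equals the sum of $\|\xi\|_{h'}^2$ over the children $h'$. At a {\em query node} $h$, where a bit of $u$ or $v$ is read, the two children $h^\pm$ satisfy $\|\xi\|_{h^\pm}^2=\frac12\|\xi\|_h^2$.

Now let $(\zeta_h)$ be any family of vectors that changes only at query nodes, according to a rule $\zeta_{h^\pm}=\zeta_h\pm\delta_h$. The parallelogram law gives
\begin{equation}\label{eq:par}
\sum_{H\succeq h}\|\zeta_H\|_H^2=\|\zeta_h\|_h^2+\sum_{\text{query nodes }h'\succeq h}\|\delta_{h'}\|_{h'}^2 ,
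\end{equation}
where $\succeq$ means ``equal to or below''.

The family $(\xi_h)$ is of this kind. At a node $h'$ that reads $u_j$, its increment is $\delta_{h'}=S(\cdot,e_j,\tilde v_{h'})$, where $e_j$ is the $j$-th standard basis vector. For fixed $j$, the family $S(\cdot,e_j,\tilde v_h)$ is of this kind too. Applying~\eqref{eq:par} to it,
\[
\|\delta_{h'}\|_{h'}^2\le\sum_{H\succeq h'}\|S(\cdot,e_j,\tilde v_H)\|_H^2 .
\]
The same holds for nodes that read $v$, with the roles of $u$ and $v$ exchanged.

Let $Q_H$ and $Q'_H$ be the sets of coordinates of $u$ and $v$ read in $H$. Let $A_H$ be the matrix with columns $S(\cdot,e_j,\tilde v_H)$ for $j\in Q_H$, and let $A'_H$ be the matrix with columns $S(\cdot,\tilde u_H,e_l)$ for $l\in Q'_H$. By~\eqref{eq:prob}, the sum of $\|\cdot\|_H^2$ over the columns of a matrix $A$ is at most $\|A\|^2\Pr[H]$. No bit is read twice on a branch, so
\[
\sum_{\text{query nodes }h'\succeq\mathcal F}\|\delta_{h'}\|_{h'}^2\le\E\big[\|A_H\|^2+\|A'_H\|^2\big].
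\]

At a node $h\in\mathcal F$, the vectors $\psi_{h,1},\dots,\psi_{h,N}$ are orthogonal, since the index register of the slot holds $i$ in $\psi_{h,i}$. Hence $\|\xi_h\|_h^2\le\|\xi_h\|_\infty^2\Pr[h]$. Summing~\eqref{eq:par} over $h\in\mathcal F$ and using~\eqref{eq:cs}, we get
\begin{equation}\label{eq:three}
\tfrac14\,|\E[gS]|^2\le\E_{h\in\mathcal F}\big[\|\xi_h\|_\infty^2\big]+\E\big[\|A_H\|^2\big]+\E\big[\|A'_H\|^2\big].
\end{equation}

\paragraph{Bounding the three terms.}
For each fixed $z$, the algorithm is a randomized decision tree on $(u,v)$, and so is its truncation at $\mathcal F$. By (S1) and Lemma~\ref{lem:tree}, the first term of~\eqref{eq:three} is $O(\sigma^4M^2\log^2N)$. Since $M\le N$, this is $O(\eta^2)$.

Suppose the order along the chain is $u,z,v$. Then $A_H$ consists of columns of $\diag(W\tilde v)V^\T$, and $A'_H$ consists of columns of $\diag(V^\T\tilde u)W$. Hence
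\[
\|A_H\|\le\|W\tilde v\|_\infty,\qquad\|A'_H\|\le\|V^\T\tilde u\|_\infty .
\]
Otherwise we may assume that the order is $z,u,v$, with $u$ and $v$ adjacent. Then $A_H$ consists of columns of $V\diag(W\tilde v)$, and $A'_H$ consists of the columns of $V\diag(\tilde u)W$ indexed by $Q'_H$. Hence
\[
\|A_H\|\le\|W\tilde v\|_\infty,\qquad\|A'_H\|\le\|W_{Q_H,Q'_H}\|\le\tau .
\]
In both cases, Lemma~\ref{lem:tree} bounds the last two terms of~\eqref{eq:three} by $O(\sigma^2M\log N+\tau^2)=O(\eta^2)$.
\end{proof}

\subsection{Blocks in Different Runs}

\begin{lemma}\label{lem:case3}
Suppose that $z$ belongs to some run and $u$ belongs to a later run. Suppose that $v$ is either classical or also belongs to a run later than that of $z$. Then $|\E[gS]|=O(\eta)$.
\end{lemma}
\begin{proof}
We use the following observation. If $z\in\{\pm1\}^N$ has density proportional to $|a+\sum_iz_ib_i|^2$, then $\E[z_i]=2\,\mathrm{Re}(\bar ab_i)/(|a|^2+\|b\|^2)$. Hence the mean of $z$ has norm at most $1$.

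Suppose first that $u$ is an outer block. Let $h$ be the transcript at the end of the run of $z$. By~\eqref{eq:amp}, given $h$ the blocks $z,u,v$ are independent. The block $z$ has a mean $\bar z$ of norm at most $1$, the block $u$ is uniform, and $v$ is uniform outside at most $M$ coordinates. The rest of the algorithm has an acceptance probability $g_h(u,v)$ that does not depend on $z$. Applying the last part of Lemma~\ref{lem:round} to $u$,
\[
|\E[gS]|=\big|\E[g_h(u,v)\,S(\bar z,u,v)]\big|\le2\E\big[\max_j|S(\bar z,e_j,v)|\big].
\]
By (S2), $S(\bar z,e_j,v)$ is a linear form in $v$ whose coefficient vector is determined by $h$ and has norm at most $\sigma$. The coordinates already read contribute at most $\sigma\sqrt M$. The others contribute a subgaussian sum, and the maximum over $j$ of its absolute value has expectation at most $\sigma\sqrt{2\ln(2N)}$. The total is $O(\eta)$.

If $u$ is the middle block and $v$ is not classical, we exchange the names of $u$ and $v$ and are back in the previous case.

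It remains to treat the order $z,u,v$ with $v$ classical. Condition on the complete transcript $H$. The amplitude in~\eqref{eq:amp} factors over the runs, so $z,u,v$ are again independent. Their means are $\bar z$, $\bar u$ and $\tilde v$, where $\|\bar z\|,\|\bar u\|\le1$. Thus
\[
\big|\E[S\mid H]\big|=\Big|\sum_j(V^\T\bar z)_j\,\bar u_j\,(W\tilde v)_j\Big|\le\|W\tilde v\|_\infty .
\]
The output is a function of $H$, so $|\E[gS]|\le\E[\|W\tilde v\|_\infty]$. For fixed $z$ and $u$, the algorithm is a randomized decision tree on $v$. Lemma~\ref{lem:tree} gives the bound $O(\sigma\sqrt{M\log N})=O(\eta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}

\begin{proof}
If all blocks are classical, then $g$ is computed by a randomized decision tree of depth $M$. By flatness, $|T_I|\le(\lambda/\sqrt N)^{k-1}$. Theorem~\ref{thm:tal} then bounds $|\sum_IT_I\,\hat g(I)|$ by a constant times the first term of $\beta$.

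Otherwise we choose three blocks, in a way that depends only on $\pi$.
\begin{enumerate}
\item If some round contains three blocks, we choose them. Lemma~\ref{lem:case1} applies.
\item Otherwise, suppose that at least two blocks are classical. If the classical blocks do not form an interval of $[k]$, we choose a non-classical block and a classical block on each side of it. If they do form an interval, we choose two adjacent classical blocks and any non-classical block. Lemma~\ref{lem:case2} applies.
\item Otherwise, at most one block is classical, and every run contains at most $2r\le k-2$ blocks. Let $z$ be a block in the first run that contains one. At least two blocks lie outside this run, and at most one of them is classical. Lemma~\ref{lem:case3} applies.
\end{enumerate}
Now fix the other blocks at random. When the conclusion of Lemma~\ref{lem:three} holds, the conditional expectation of $gT$ is $O(\Lambda^2\eta)$. When it fails, we use $|gT|\le N$. Altogether,
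\[
|\E[gT]|=O(\Lambda^2\eta+N^{-3})=O\big(\sqrt{M/N}\,\log^5N+\tau\log^2N\big).\qedhere
\]
\end{proof}

\section{Open Questions}

The first question concerns the dependence on $P$, which we have not tried to optimize. Our bound is tight up to polylogarithmic factors only when $P=\polylog(N)$. For $k=2r+2$, Claim~\ref{claim:tradeoff} and~\cite{BGGS21} suggest that the true classical cost is $\tilde\Theta(\min\{N^{1-1/k},N/P\})$ for all $P\le\sqrt N$. The factor $P^{O(k)}$ in Lemma~\ref{lem:sep} is what prevents us from proving this.

The second question asks whether Theorem~\ref{thm:main} holds for the Hadamard matrix, or for any explicit matrix. Our proof would apply to any flat matrix whose submatrices with $N^{1-1/k}$ rows and columns have polynomially small norm, with a correspondingly smaller range of $P$. The Hadamard matrix does not have this property.

The third question asks whether, for every $r$ and $\eps>0$, some function of quantum query complexity $O(1)$ forces depth-$r$ hybrid algorithms to make $N^{1-\eps}$ queries in total, however these are divided between the two kinds.

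\end{document}
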